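\documentclass[preprint,amsmath,amssymb,aps]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\begin{document}

\title{Diffusion with a Gaussian sink in any harmonic potential: All closed-form solutions and exact rate constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We solve the Smoluchowski equation with a Gaussian sink for a harmonic potential of any force constant and position, and we determine exactly when the Laplace-domain solution has a closed form. It has one in just two cases, a well and a barrier. In every other case no finite combination of integrals and special functions of Bessel, hypergeometric or Heun type solves the equation, however these functions are nested. For all wells and for the flat potential we give a positive series that converges at every sink strength, with an explicit relative error bound. We also obtain the strong-sink rate constant, including its amplitude, and the long-time survival law in a flat potential.
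\end{abstract}

\maketitle

\section{Introduction}

\noindent Barrierless electronic relaxation and solvent-controlled electron transfer are often described by a Smoluchowski equation with a position-dependent sink \cite{BFO,SM}. A delta function sink can be treated exactly \cite{SLW,Sebastian}. The more realistic Gaussian sink has been studied numerically \cite{BFO,NM}, by closure approximations \cite{WF}, by variational bounds \cite{Doi,PW} and in limiting regimes \cite{BDZ}. Samanta and Chakraborty \cite{SC} expanded in the sink strength for a piecewise linear potential and left the harmonic potential open. The equivalent Schr\"odinger problem is also treated approximately \cite{JCB,FNR}.

Mudra and Chakraborty \cite{MC} found that the equation factorizes for one force constant, one sink position and one value of the Laplace variable. From this they proposed a rate constant for the flat potential. Their work raises two questions: which other cases have a closed form, and what is the solution in the remaining cases? We answer both for the model
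\begin{equation}
\frac{\partial P}{\partial t}=D\frac{\partial^2P}{\partial x^2}+k\frac{\partial}{\partial x}\big[(x-x_m)P\big]-k_0e^{-\alpha x^2}P,\qquad P(x,0)=\delta(x-x_0).
\label{model}
\end{equation}
Here $D$ is the diffusion constant, $k$ the force constant and $x_m$ the position of the minimum. The sink has strength $k_0>0$ and width parameter $\alpha>0$.

Our main result, Theorem 1, lists all closed-form cases. The nearest result we know is that of de Zayas and Rojas \cite{ZR}. For a different family of potentials containing an exponential, they compute the differential Galois group and exclude special functions with \emph{algebraic} arguments. That level of generality would not settle the present problem, because an exponential sink is solved by Bessel functions of a \emph{transcendental} argument. We therefore allow arbitrary nested arguments. Theorems 2--4 then give the general solution and the rate constants.

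\section{Solution of the Smoluchowski equation for a general harmonic potential}

\noindent We set $z=\sqrt\alpha\,x$, $\tau=\alpha Dt$ and
\[
\kappa=\frac{k}{\alpha D},\qquad \lambda=\frac{k_0}{\alpha D},\qquad \theta=e^{-z^2},\qquad U=\frac\kappa2(z-z_m)^2 .
\]
Let $\sigma$ be the Laplace variable conjugate to $\tau$. A radiative decay rate only shifts $\sigma$. The density in $z$ obeys
\begin{equation}
(\tilde P'+U'\tilde P)'-(\sigma+\lambda\theta)\tilde P=-\delta(z-z_0).
\label{forward}
\end{equation}
The survival probability $S(\tau)$ has the transform $\tilde S=\int\tilde P\,dz$. As a function of the starting point, $\tilde S$ obeys the backward equation
\begin{equation}
\tilde S''-U'\tilde S'-(\sigma+\lambda\theta)\tilde S=-1 .
\label{backward}
\end{equation}
The \emph{physical range} means $\lambda>0$, $\kappa\ge0$, $\sigma\ge0$ and $\kappa+\sigma>0$. In this range
\begin{equation}
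0<\tilde S(z_0)\le C+z_0^2
\label{growth}
\end{equation}
for some constant $C$. For $\sigma>0$ this follows from $\tilde S\le1/\sigma$. For $\sigma=0$, substituting $C+z^2$ with large $C$ makes the left side of Eq.~(\ref{backward}) at most $-1$, and It\^o's formula gives the bound.

For $z\ne z_0$, the substitution $\tilde P=e^{-U/2}y$ gives
\begin{equation}
y''=Vy,\qquad V=Q+\lambda e^{-z^2},\qquad Q=az^2+bz+c,
\label{schr}
\end{equation}
with $a=\kappa^2/4$, $b=-\kappa^2z_m/2$ and $c=\kappa^2z_m^2/4-\kappa/2+\sigma$.

\subsection{All closed-form cases}

\noindent We say that a function has a \emph{closed form} if, on some disc, it lies in the last field of a finite chain $\CC(z)=E_0\subset\dots\subset E_n$ of fields of meromorphic functions. Each $E_{i+1}$ is obtained from $E_i$ by adjoining one of the following:
\begin{enumerate}
\item[(a)] a function algebraic over $E_i$;
\item[(b)] an antiderivative of an element of $E_i$;
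\item[(c)] the functions $\Phi(h),\Phi'(h),\dots$, where $h\in E_i$ is nonconstant and $\Phi$ solves a homogeneous linear differential equation, of any order, with polynomial coefficients.
\end{enumerate}
This class contains the elementary, error, Bessel, parabolic cylinder, hypergeometric, Meijer and Heun functions, composed and integrated any finite number of times.

\begin{theorem}
(i) Let $a,b,c,\lambda$ be complex, with $\lambda\ne0$. Equation (\ref{schr}) has a nonzero closed-form solution if and only if $(a,b,c)=(\frac14,0,\frac12)$.

(ii) In the physical range, $\tilde S$ has a closed form as a function of $z_0$ if and only if $(\kappa,z_m,\sigma)=(1,0,1)$.
\end{theorem}

\noindent The ``only if'' statements are proved in Appendices A and B. For the converse, put
\[
g=\sqrt\lambda,\qquad \phi(z)=\int_0^ze^{-\eta^2/2}d\eta,\qquad \phi_\infty=\sqrt{\pi/2}.
\]
At the exceptional point, Eq.~(\ref{schr}) has the solutions $y=\exp(z^2/4\pm g\phi)$, which are those of Ref.~\cite{MC}. This point corresponds to two potentials.

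The first is the well with $(\kappa,z_m,\sigma)=(1,0,1)$. The solution of Eq.~(\ref{forward}) that is continuous and vanishes at infinity is
\begin{equation}
\tilde P=e^{z_0^2/2}\,\frac{\sinh\big(g[\phi_\infty+\phi(z_<)]\big)\,\sinh\big(g[\phi_\infty-\phi(z_>)]\big)}{g\sinh(2g\phi_\infty)},
\label{well}
\end{equation}
where $z_<$ and $z_>$ are the smaller and larger of $z$ and $z_0$. Its derivative jumps by $-1$ at $z_0$, as required. Integrating over $z$ gives a closed form for $\tilde S$.

The second is the barrier with $(\kappa,z_m,\sigma)=(-1,0,0)$. The probability of never reacting solves the homogeneous form of Eq.~(\ref{backward}) and tends to $1$ at $\pm\infty$. Hence
\begin{equation}
S(\infty)=\frac{\cosh[g\phi(z_0)]}{\cosh(g\phi_\infty)} .
\label{barrier}
\end{equation}

\subsection{Solution for all parameters}

\noindent We now use the classical Volterra iteration, arranged so that every term is positive. Let $f_\pm$ be the positive solutions of the sink-free equation $f''-U'f'=\sigma f$ given by
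\[
f_\pm(z)=\int_0^\infty p^{\sigma/\kappa-1}e^{-p^2/(2\kappa)\mp p(z-z_m)}\,dp\qquad(\kappa,\sigma>0).
\]
For $\kappa=0$ we take $f_\pm=e^{\mp\sqrt\sigma z}$, and for $\sigma=0$ we take $f_\pm=1$. Put $q_\pm=e^{-U}f_\pm^2$ and $u_0^\pm=1$, and define
\begin{equation}
u_{n+1}^\pm(z)=\int_z^{\pm\infty}\!d\xi\int_\xi^{\pm\infty}\!d\eta\;\frac{q_\pm(\eta)}{q_\pm(\xi)}\,e^{-\eta^2}u_n^\pm(\eta),\qquad u^\pm=\sum_{n\ge0}\lambda^nu_n^\pm .
\label{series}
\end{equation}
Taking upper signs for $z\ge z_0$ and lower signs for $z\le z_0$, let
\begin{equation}
W(z)=e^{-U(z)}\,\frac{f_\pm(z)\,u^\pm(z)}{f_\pm(z_0)\,u^\pm(z_0)} .
\label{W}
\end{equation}

\begin{theorem}
Throughout the physical range the series converge and
\begin{equation}
\tilde P(z,\sigma)=\frac{W(z)}{\int_{-\infty}^\infty(\sigma+\lambda e^{-\eta^2})\,W(\eta)\,d\eta}.
\label{solution}
\end{equation}
Let $\tilde P_N$ be this expression with both series cut off after the term $\lambda^N$. Then, for all $z$,
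\begin{equation}
(1+\epsilon_N)^{-2}\le\frac{\tilde P_N}{\tilde P}\le(1+\epsilon_N)^2,\qquad \epsilon_N=\sum_{n>N}\frac{\Lambda^n}{(n!)^2},
\label{error}
\end{equation}
where $\Lambda=2\lambda(1+|z_0|)^2e^{U(z_0)}$ does not depend on $\sigma$.
\end{theorem}

\noindent\emph{Proof.} We treat $z\ge z_0$; the other side is its mirror image. The function $f_+$ is nonincreasing, and $U$ is convex and nonnegative. Therefore $q_+(\eta)/q_+(\xi)\le e^{U(z_0)}$ for $z_0\le\xi\le\eta$. Also $e^{-\eta^2}\le e^{\beta^2-2\beta\eta}$ for every $\beta>0$. Induction in Eq.~(\ref{series}) gives
\[
0\le u_n^+(z)\le\frac1{(n!)^2}\left[\frac{e^{U(z_0)+\beta^2-2\beta z}}{4\beta^2}\right]^n .
\]
Choose $\beta=1/(1+|z_0|)$. Then $\beta^2-2\beta z\le2$, and since $e^2/4<2$ we get $\lambda^nu_n^+\le\Lambda^n/(n!)^2$. Thus the series converges uniformly, with $u^+\to1$ and $(u^+)'\to0$ at $+\infty$.

Equation (\ref{series}) implies $(q_+(u^+)')'=\lambda\theta q_+u^+$. So $W$ solves Eq.~(\ref{forward}) for $z>z_0$. It is integrable, and its flux $W'+U'W$ vanishes at infinity. A second solution is $W\int^ze^{U}(f_+u^+)^{-2}$. It behaves as $z^{\sigma/\kappa-1}$ if $\kappa>0$ and grows exponentially if $\kappa=0$, so it is not integrable.

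Since $\tilde P$ is integrable and continuous, it is a multiple of $W$. Integrating Eq.~(\ref{forward}) gives $\int(\sigma+\lambda\theta)\tilde P\,dz=1$, which proves Eq.~(\ref{solution}).

Each truncated sum is at least $1$ and falls short of $u^\pm$ by at most $\epsilon_N$. Truncation therefore changes $W$ by a factor between $(1+\epsilon_N)^{-1}$ and $1+\epsilon_N$. The same holds for the denominator of Eq.~(\ref{solution}), and Eq.~(\ref{error}) follows. $\square$

\section{Rate constant calculations}

\subsection{Harmonic potential}

\noindent The average rate constant is $k_I=\alpha D/T$, where $T(z_0)=\tilde S(z_0,0)$ is the mean lifetime. For every $k>0$, Theorem 2 with $\sigma=0$ and $f_\pm=1$ gives
\begin{equation}
k_I=k_0\,\frac{\int e^{-z^2}W(z)\,dz}{\int W(z)\,dz}.
\label{rate}
\end{equation}
Truncation changes $k_I$ by a factor within the bounds of Eq.~(\ref{error}). By Theorem 1(ii), $k_I$ has no closed form in $z_0$ for any well, including the special well of Ref.~\cite{MC}.

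Strong sinks need many terms of the series, so we treat that limit directly. Let $\nu=\kappa/2$, and let
\[
\rho(z)=\sqrt{\nu/\pi}\;e^{-\nu(z-z_m)^2},\qquad \bar T=\int\rho\,T\,dz
\]
be the equilibrium density and the mean lifetime for an equilibrium start.

\begin{theorem}
Fix $0<\nu<1$ and $z_m$, and define $R>0$ by $4R^2e^{R^2}=\lambda$. As $\lambda\to\infty$,
\begin{equation}
\bar T\sim\Gamma(\nu)^3\,\Gamma(1-\nu)\,\frac{\rho(R)+\rho(-R)}{8R^3}.
\label{strong}
\end{equation}
\end{theorem}

\noindent The proof is in Appendix C. For $z_m=0$ we have $e^{-\nu R^2}=(4R^2/\lambda)^\nu$ and $R^2\sim\ln\lambda$. The rate constant $\bar k_I=\alpha D/\bar T$ is then
\begin{equation}
\bar k_I\sim\frac{4^{1-\nu}\sqrt{\pi/\nu}}{\Gamma(\nu)^3\,\Gamma(1-\nu)}\;(\alpha D)^{1-\nu}\,k_0^{\nu}\left(\ln\frac{k_0}{\alpha D}\right)^{3/2-\nu}.
\label{fractional}
\end{equation}

\subsection{Flat potential}

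\noindent For $\kappa=0$, define $v=\sum_n\lambda^nv_n$ by $v_0=1$ and
\[
v_{n+1}(z)=\int_z^\infty(\eta-z)\,e^{-\eta^2}v_n(\eta)\,d\eta .
\]
The bounds in the proof of Theorem 2 apply to this series. Its sum solves $v''=\lambda\theta v$ with $v(+\infty)=1$.

\begin{theorem}
In a flat potential, as $t\to\infty$,
\begin{equation}
S\sim\frac{v(z_0)+v(-z_0)}{2\,v(0)\,|v'(0)|}\;\frac1{\sqrt{\pi\alpha Dt}} .
\label{flat}
\end{equation}
In particular, the mean lifetime is infinite and $k_I=0$.
\end{theorem}

\noindent\emph{Proof.} The ratio in Eq.~(\ref{series}) is now $e^{-2\sqrt\sigma|\eta-\xi|}$. Hence $u^\pm(z)$ increases to $v(\pm z)$ as $\sigma\downarrow0$. Dominated convergence gives
\[
\sqrt\sigma\int W\,dz\to\frac1{v(z_0)}+\frac1{v(-z_0)},
\]
\[
\int(\sigma+\lambda\theta)W\,dz\to-\frac{v'(z_0)}{v(z_0)}-\frac{v'(-z_0)}{v(-z_0)}=\frac{2\,v(0)\,|v'(0)|}{v(z_0)\,v(-z_0)} .
\]
The last equality holds because the Wronskian of $v(z)$ and $v(-z)$ is constant. Thus $\tilde S\sim A/\sqrt\sigma$, where $A$ is the first factor in Eq.~(\ref{flat}). For monotone $S$, the Tauberian theorem \cite{Feller} turns this into $S\sim A/\sqrt{\pi\tau}$. $\square$

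\section{Results and Discussion}

\noindent The factorization of Ref.~\cite{MC} is isolated. Any change of the force constant, the sink position or the Laplace variable near that point destroys every closed form. Theorem 1 also covers flat and linear potentials, for which $a=b=0$. In quantum mechanics, it shows that the one-dimensional Gaussian well and barrier have no closed-form wave function at any energy.

Theorem 4 corrects the flat-potential rate constant of Ref.~\cite{MC}. The density used there tends to nonzero constants as $|x|\to\infty$, so the integral defining $k_I^{-1}$ diverges. Equation (\ref{well}) satisfies the boundary conditions. The $t^{-1/2}$ decay is familiar from point traps \cite{SLW}, and Eq.~(\ref{flat}) gives its amplitude for a Gaussian sink of any strength.

The exponent $\nu$ in Eq.~(\ref{fractional}) is the variance of the sink divided by the equilibrium variance. At fixed temperature and potential it does not depend on $D$. The rate therefore scales with viscosity to the power $-(1-\nu)$, up to a logarithm. Fractional powers of this kind are known from numerical and approximate work \cite{BFO,SM,NM}, and a slow-diffusion limit of the related Agmon--Hopfield model is studied in Ref.~\cite{PA}. We have not found the full asymptotic formula (\ref{strong}), or a proof of it, in earlier work.

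Theorem 1 concerns the dependence on position in the Laplace domain. It does not exclude contour-integral representations, nonlinear special functions, or a simple value of $k_I$ at one particular starting point.

\section{Conclusions}

\noindent We have classified the closed-form solutions of the Gaussian sink problem for every quadratic potential. The only solvable cases are those of Eqs.~(\ref{well}) and (\ref{barrier}). For all wells and for the flat potential, Eq.~(\ref{solution}) gives the solution with a guaranteed relative error. Equations (\ref{rate}), (\ref{strong}) and (\ref{flat}) give the resulting kinetics.

\section*{Appendix A: The Galois group}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

\noindent We use the following standard facts \cite{vdPS}. Let $E$ be a differential field with constants $\CC$. A Picard--Vessiot (PV) extension $F$ of $E$ is generated by a fundamental matrix of a linear system over $E$ and has no new constants.
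\begin{itemize}
\item Its differential automorphisms over $E$ form a linear algebraic group $H$. The fixed field of $H$ is $E$, and $\dim H$ is the transcendence degree of $F$ over $E$.
\item A PV subextension corresponds to a normal subgroup, and $H$ restricts onto its group.
\item The Lie algebra of $H$ consists of the $E$-linear derivations of $F$ that commute with $d/dz$.
\end{itemize}

Let $K=\CC(z,\theta)$, and let $y_1,y_2$ solve Eq.~(\ref{schr}) with Wronskian $1$. For $E\supset K$, write $G(E)\subset\SL(\CC)$ for the group of this equation over $E$. The products $y_1^2$, $y_1y_2$, $y_2^2$ span the kernel of
\begin{equation}
Mw=w'''-4Vw'-2V'w=M_0w-4\lambda\theta\,(w'-zw),
\label{M}
\end{equation}
where $M_0w=w'''-4Qw'-2Q'w$. Note that $(f\theta^r)'=(f'-2rzf)\theta^r$, so differentiation never raises the degree in $\theta$.

\begin{lemma}
No irreducible element $p$ of the factorial ring $\cR=\CC[z,\theta,\theta^{-1}]$ divides $p'$. If an element of $K$ solves a monic linear differential equation with coefficients and right side in $\cR$, then it lies in $\cR$.
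\end{lemma}

\noindent\emph{Proof.} Suppose $p'=qp$ with $p=\sum p_j(z)\theta^j$. Comparing the highest and lowest powers of $\theta$ gives $q\in\CC[z]$. Then $p_j'=(q+2jz)p_j$, so each nonzero $p_j$ is constant and has $q=-2jz$. Thus $p$ has a single term and is a unit, a contradiction. It follows that differentiation raises the order of a pole at $p$ by exactly one. In a monic equation, nothing could cancel the pole of the highest derivative. $\square$

\begin{lemma}
If $(a,b,c)\ne(\frac14,0,\frac12)$, then $G(K)=\SL(\CC)$.
\end{lemma}

\noindent\emph{Proof.} We follow the strategy of Kovacic \cite{Kovacic}; see also Refs.~\cite{Singer,ZR}. Suppose $G(K)$ is a proper subgroup. Its identity component is then solvable and has a common eigenvector $y$. So the Riccati equation $u'+u^2=V$ has a solution $u=y'/y$ algebraic over $K$.

Expand $u$ as a Puiseux series in $\theta^{-1}$, with coefficients algebraic over $\CC(z)$. Its leading term must be $\pm\sqrt\lambda\,\theta^{1/2}$, so $u\notin K$. Two distinct solutions obey
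\[
(u_1-u_2)'=-(u_1+u_2)(u_1-u_2),
\]
so their leading terms must cancel in $u_1+u_2$. There are therefore exactly two algebraic solutions, and they are conjugate over $K$.

Put $w=1/(u_1-u_2)$. Then $w^2\in K$, and $w$ has degree $-\frac12$ in $\theta$. Since $w'/w=u_1+u_2$, the function $w$ is a product of two solutions of Eq.~(\ref{schr}), and $Mw=0$.

Suppose an irreducible $p\in\cR$ occurs in $w^2$ with exponent $2m$. The most singular term of $(Mw)/w$ at $p$ is $m(m-1)(m-2)(p'/p)^3$. Lemma 1 then forces $m\in\{0,1,2\}$. Hence
\[
w=\sum_{j=0}^Nf_j(z)\,\theta^{-j-1/2},\qquad f_j\in\CC[z],\quad f_0f_N\ne0 .
\]
Define $M_\mu f=e^{-\mu z^2/2}M_0(e^{\mu z^2/2}f)$ and $f_{N+1}=0$. By Eq.~(\ref{M}), $Mw=0$ means that $f_0$ is constant and
\begin{equation}
M_{2j+1}f_j=4\lambda\big[f_{j+1}'+(2j+2)zf_{j+1}\big],\qquad 0\le j\le N.
\label{rec}
\end{equation}
Direct calculation gives
\begin{align}
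M_\mu z^m={}&\mu(\mu^2-4a)z^{m+3}-4b\mu z^{m+2}+\big[(3\mu^2-4a)(m+1)-4c\mu\big]z^{m+1}\nonumber\\
&-2b(2m+1)z^m+m(3\mu m-4c)z^{m-1}+m(m-1)(m-2)z^{m-3}.
\label{mono}
\end{align}

Put $n=2N+1$. The three highest coefficients of $M_nf_N=0$ give, in turn,
\[
4a=n^2,\qquad b=0,\qquad 2c=n(\deg f_N+1).
\]
For $j<N$ we have $(2j+1)^2\ne4a$. Equation (\ref{rec}) then shows inductively that $f_j$ is even and has degree $2j$. In particular, $2c=n^2$.

Write $f_j\propto z^{2j}+r_jz^{2j-2}+\cdots$, with $r_0=0$. For $j<N$ and $\mu=2j+1$, the coefficient of $z^{2j+1}$ in $M_\mu z^{2j}$ is $3\mu(\mu^2-n^2)$. Comparing the ratio of the two leading coefficients on each side of Eq.~(\ref{rec}) gives $r_j+3=r_{j+1}+1$. Thus $r_N=2N=n-1$.

If $N\ge1$, the coefficient of $z^{n-2}$ in $M_nf_N$ is, up to a nonzero factor,
\[
n(n-1)(n-3)-4n^2r_N=-3n(n^2-1)\ne0 .
\]
This contradicts $M_nf_N=0$. So $N=0$ and $(a,b,c)=(\frac14,0,\frac12)$. $\square$

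\begin{lemma}
The equation $Mw=-2\lambda\theta$ has no solution in $K$.
\end{lemma}

\noindent\emph{Proof.} By Lemma 1, a solution lies in $\cR$. Let $f(z)\theta^J$ be its highest term. The highest term of $Mw$ is then $-4\lambda[f'-(2J+1)zf]\theta^{J+1}$. Since $2J+1\ne0$, the bracket is a nonconstant polynomial. So $Mw\ne-2\lambda\theta$. $\square$

\section*{Appendix B: Nested special functions}
\renewcommand{\theequation}{B\arabic{equation}}
\setcounter{equation}{0}

\noindent The equation of Lemma 3 is the known condition for a deformation of a second-order equation to be integrable \cite{CS,Dreyfus}. We show that any closed form would force it to have a solution in $K$. Related differential-algebraic methods for compositions appear in Ref.~\cite{BCFN}.

Assume $G(K)=\SL(\CC)$, and fix a chain $E_0\subset\dots\subset E_n$ as in Sec.~II. We work inside a differential closure of $E_n(\theta)$. This field is algebraically closed, has constants $\CC$, and contains a fundamental matrix for every linear system.

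\medskip
\noindent\emph{Step 1: Enlarging the chain.} Put $\cE_0=K$. Obtain $\cE_{i+1}$ from $\cE_i$ according to the type of the step.
\begin{enumerate}
\item[(a)] Adjoin the algebraic element and all its conjugates.
\item[(b)] Adjoin antiderivatives of all elements of $\cE_i$.
\item[(c)] Adjoin a fundamental matrix $Y$ of $Y'=h'A(h)Y$, where $A$ is the rational companion matrix of the equation for $\Phi$.
\end{enumerate}
Then $E_i\subset\cE_i$, and $\cE_{i+1}$ is a union of PV extensions of $\cE_i$. This gives a descent principle:
\begin{quote}
(D) If a linear equation over $K$ has exactly one solution in $\cE_i$, that solution lies in $K$.
\end{quote}
Indeed, if the solution lies in $\cE_{j+1}$ with $j<i$, it lies in a PV extension of $\cE_j$ contained in $\cE_{j+1}$. By uniqueness it is fixed by the group of that extension, so it lies in $\cE_j$.

\medskip
\noindent\emph{Step 2: A second derivation.} Define a derivation $\Delta$ of $K$ by $\Delta=0$ on $\CC(z)$ and $\Delta\theta=\theta$. It commutes with $d/dz$, and $\Delta V=\lambda\theta$. We extend it from $\cE_i$ to $\cE_{i+1}$ so that it still commutes with $d/dz$.

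In case (a) the extension is unique. The commutator vanishes on $\cE_i$, and hence on any algebraic extension.

In case (b), choose elements $g_\beta\in\cE_i$ that form a $\CC$-basis modulo the derivatives of elements of $\cE_i$, and let $t_\beta'=g_\beta$. Ostrowski's theorem \cite{Kolchin} states that algebraically dependent antiderivatives have a nontrivial constant linear combination in the base field. So the $t_\beta$ are algebraically independent, and they generate $\cE_{i+1}$. Define $\Delta t_\beta$ to be an antiderivative of $\Delta g_\beta$.

In case (c), put $\mathcal A=h'A(h)$ and $B=(\Delta h)A(h)$. Then $\Delta\mathcal A=B'$ and $\mathcal AB=B\mathcal A$. In characteristic zero, $\Delta$ has extensions $\Delta_1$ to $\cE_{i+1}$. Each defines a matrix $C$ by
\[
\Delta_1Y=BY+YC .
\]
The commutator $Z=[d/dz,\Delta_1]$ vanishes on $\cE_i$, and differentiating the last equation gives $ZY=YC'$. For any $f\in\cE_{i+1}$, the derivation $\Delta_1+fZ$ is thus another extension, with matrix $C+fC'$.

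Choose $\Delta_1$ so that $C$ has as many zero entries as possible. If $C'\ne0$, a suitable $f$ creates one more zero and keeps the existing ones. Hence $C'=0$, and so $Z=0$.

\medskip
\noindent\emph{Step 3: The group stays $\SL(\CC)$.} Suppose that $G(\cE_i)=\SL(\CC)$ but $G(\cE_{i+1})$ is smaller, and write $E=\cE_i$. Then $y_1,y_2,y_1'$ are algebraically dependent over a PV extension $F\subset\cE_{i+1}$ of $E$. In cases (a) and (c) we take $F=\cE_{i+1}$. In case (b), finitely many antiderivatives generate $F$.

The group $G(F)$ is a proper normal subgroup of $G(E)$, so it lies in $\{\pm1\}$. Therefore $\ker M\subset F$ and $\zeta=y_2/y_1\in F$. The group $H$ of $F$ over $E$ acts on $\ker M$ through the whole of $\mathrm{PSL}_2(\CC)$, and this action is irreducible. In cases (a) and (b), $H$ is finite or abelian, which is impossible. So we are in case (c), and $\Delta$ preserves both $E$ and $F$.

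The Schwarzian derivative of $\zeta$ is $\zeta'''/\zeta'-\frac32(\zeta''/\zeta')^2=-2V$. Applying $\Delta$ shows that $w=\Delta\zeta/\zeta'\in F$ satisfies
\begin{equation}
Mw=-2\lambda\theta .
\label{obstruction}
\end{equation}
It remains to find a solution of this equation in $E$.

Let $\mathfrak h$ be the Lie algebra of $H$, and let $\mathfrak n$ be the kernel of its action on $\ker M$. Then $\mathfrak h/\mathfrak n\cong\mathfrak{sl}_2$, and $\mathfrak n$ annihilates $\zeta$ and $\zeta'$. For $X\in\mathfrak h$, the commutator $[\Delta,X]$ vanishes on $E$ and commutes with $d/dz$. So $X\mapsto[\Delta,X]$ is a derivation of the Lie algebra $\mathfrak h$.

Every derivation of $\mathfrak h$ preserves $\mathfrak n$. Indeed, it preserves the radical $\mathfrak r\subset\mathfrak n$ and induces an inner derivation of the semisimple algebra $\mathfrak h/\mathfrak r$, which preserves the ideal $\mathfrak n/\mathfrak r$. Hence, for $X\in\mathfrak n$,
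\[
X\Delta\zeta=\Delta X\zeta-[\Delta,X]\zeta=0,
\]
and so $Xw=0$.

By Eq.~(\ref{obstruction}), $\mathfrak h$ maps $w$ into $\ker M$. Thus $\CC w+\ker M$ is a representation of $\mathfrak h/\mathfrak n\cong\mathfrak{sl}_2$. By complete reducibility, some $w_1\in w+\ker M$ is annihilated by $\mathfrak h$. It is unique, because $\ker M$ has no nonzero invariant vector. Since $H$ normalizes $\mathfrak h$, it fixes $w_1$, so $w_1\in E$.

Because $G(E)=\SL(\CC)$, no nonzero element of $\ker M$ lies in $E$. So $w_1$ is the only solution of Eq.~(\ref{obstruction}) in $E$. By (D) it lies in $K$, which contradicts Lemma 3. We conclude that $G(\cE_n)=\SL(\CC)$.

\medskip
\noindent\emph{Step 4: Proof of Theorem 1.} Outside the exceptional point, Lemma 2 and Step 3 give $G(\cE_n)=\SL(\CC)$ for every chain. A nonzero solution of Eq.~(\ref{schr}) in $\cE_n$ would be fixed by this group, which is impossible. This proves (i).

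For (ii), suppose $\tilde S\in\cE_n$. A second solution of Eq.~(\ref{backward}) in $\cE_n$ would differ from it by $e^{U/2}y$, where $y\ne0$ solves Eq.~(\ref{schr}). Then $y'/y\in\cE_n$, and the group would preserve the line $\CC y$. So $\tilde S$ is the only solution in $\cE_n$. By (D) and Lemma 1, it lies in $\cR$.

If $f\theta^J$ is its highest term, the highest term on the left of Eq.~(\ref{backward}) is $-\lambda f\theta^{J+1}$. This must equal $-1$, so $J=-1$. Thus $\tilde S$ is a nonzero finite sum of polynomials times $e^{jz^2}$ with $j\ge1$. By analyticity this holds on the whole real line, which contradicts Eq.~(\ref{growth}). $\square$

\section*{Appendix C: The strong-sink limit}
\renewcommand{\theequation}{C\arabic{equation}}
\setcounter{equation}{0}

\noindent We use complementary variational bounds, an approach applied to reaction--diffusion problems in Refs.~\cite{Doi,PW}.

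\medskip
\noindent\emph{The bounds.} Equation (\ref{backward}) reads $(\rho T')'=\rho(\lambda\theta T-1)$. By Eq.~(\ref{growth}), $\rho T'$ has limits at $\pm\infty$ and these limits are zero. So $\rho T'$ has Gaussian decay, and integration by parts gives $\bar T=\int\rho\,(T'^2+\lambda\theta T^2)\,dz$. For smooth $\psi$ of compact support and smooth $J$ with Gaussian decay,
\begin{equation}
\int\rho\,(2\psi-\psi'^2-\lambda\theta\psi^2)\,dz\;\le\;\bar T\;\le\;\int\left[\frac{J^2}\rho+\frac{(\rho+J')^2}{\lambda\theta\rho}\right]dz .
\label{bounds}
\end{equation}
The left inequality follows by completing the square. The right one is the Cauchy--Schwarz inequality applied to $\bar T=\int[T'J+T(\rho+J')]\,dz$.

\medskip
\noindent\emph{The edge profile.} Define
\[
\hat\Theta(p)=\frac{\Gamma(\nu)\,\Gamma(p)^2\,\Gamma(1-p)}{\Gamma(1+\nu-p)},\qquad
\Theta(\xi)=\frac1{2\pi i}\int_{\mathrm{Re}\,p=1/2}\hat\Theta(p)\,e^{p\xi}\,dp .
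\]
The function $\hat\Theta$ decays exponentially in vertical strips and obeys $\hat\Theta(p+1)=p(p-\nu)\hat\Theta(p)$. It has residue $-1$ at $p=1$, and it behaves as $1/(\nu p^2)$ at $p=0$. Moving the contour to $\mathrm{Re}\,p=\frac32$ and to $\mathrm{Re}\,p=-\frac34$ gives
\begin{equation}
\Theta''-\nu\Theta'=e^{-\xi}\Theta-1,
\label{edge}
\end{equation}
together with
\[
\Theta=O(e^{\xi})\quad(\xi\to-\infty),\qquad \Theta=\xi/\nu+\mathrm{const}+O(e^{-3\xi/4})\quad(\xi\to+\infty).
\]
These estimates may be differentiated. Multiplying Eq.~(\ref{edge}) by $e^{-\nu\xi}\Theta$ and using Mellin inversion, we get
\begin{equation}
\int e^{-\nu\xi}(\Theta'^2+e^{-\xi}\Theta^2)\,d\xi=\int e^{-\nu\xi}\Theta\,d\xi=\hat\Theta(\nu)=\Gamma(\nu)^3\,\Gamma(1-\nu).
\label{value}
\end{equation}

\medskip
\noindent\emph{Scaling.} We treat the integrals in Eq.~(\ref{bounds}) on $z>0$. The half-line $z<0$ follows by reflection, with $\rho(-R)$ in place of $\rho(R)$. Put $z=R+\xi/(2R)$ and $\Pi(z)=\int_z^\infty\rho$. Uniformly for bounded $\xi$, as $R\to\infty$,
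\[
\frac{\lambda\theta}{4R^2}\to e^{-\xi},\qquad \frac{\rho(z)}{\rho(R)}\to e^{-\nu\xi},\qquad \frac{2\nu R\,\Pi(z)}{\rho(z)}\to1 .
\]
Let $\chi_L(\xi)$ be a smooth cutoff, equal to $1$ for $|\xi|\le L-1$ and to $0$ for $|\xi|\ge L$, with derivative bounded uniformly in $L$. We measure each integral in units of $\rho(R)/(8R^3)$. We let $R\to\infty$ first and $L\to\infty$ afterwards.

\medskip
\noindent\emph{Lower bound.} Take $\psi=\varphi(\xi)/(4R^2)$ with $\varphi=\chi_L\Theta$. As $R\to\infty$, the left integral in Eq.~(\ref{bounds}) tends to
\[
\int e^{-\nu\xi}\,(2\varphi-\varphi'^2-e^{-\xi}\varphi^2)\,d\xi .
\]
By Eq.~(\ref{value}), this tends to $\hat\Theta(\nu)$ as $L\to\infty$.

\medskip
\noindent\emph{Upper bound.} Take $J=j(\xi)\Pi(z)$, where $j=\chi_L\nu\Theta'$ for $\xi\le0$ and $j=1+\chi_L(\nu\Theta'-1)$ for $\xi\ge0$. As $R\to\infty$, the right integral in Eq.~(\ref{bounds}) tends to
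\begin{equation}
\int_{-\infty}^\infty e^{-\nu\xi}\left[\frac{j^2}{\nu^2}+e^{\xi}\Big(1-j+\frac{j'}{\nu}\Big)^2\right]d\xi .
\label{upper}
\end{equation}
To see this, split the half-line into three regions.
\begin{itemize}
\item For $|\xi|\le L$, use the uniform limits above.
\item For $\xi>L$ we have $\rho+J'=0$, and the integrand is $\Pi^2/\rho$. Its integral is dominated by the lower endpoint and tends to $e^{-\nu L}/\nu^3$.
\item For $\xi<-L$ we have $J=0$, and the integrand is $\rho/(\lambda\theta)\propto e^{(1-\nu)z^2+2\nu z_mz}$. Since $\nu<1$, its integral is dominated by the upper endpoint and tends to $e^{-(1-\nu)L}/(1-\nu)$.
\end{itemize}
The last two values agree with the corresponding parts of Eq.~(\ref{upper}).

Uniformly in $L$, the integrand of Eq.~(\ref{upper}) is $O(e^{(1-\nu)\xi})$ for $\xi<0$ and $O(e^{-\nu\xi})$ for $\xi>0$. As $L\to\infty$, $j\to\nu\Theta'$, and Eq.~(\ref{edge}) gives $1-j+j'/\nu\to e^{-\xi}\Theta$. By dominated convergence and Eq.~(\ref{value}), the upper bound also tends to $\hat\Theta(\nu)$. Adding the two half-lines proves Theorem 3. $\square$

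\end{document}
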